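\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\def\C{{\mathcal C}}
\def\J{\overline{J}}
\def\comp{{\mathbb C}}
\def\cst{{C${}^*$}}

\begin{document}
\title[Ideals of the core via averaging projections]
{Ideals of the core of \cst-algebras associated with self-similar maps
via averaging projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajiwara and Watatani classified the ideals of the core of the \cst-algebra
of a self-similar map on $K$ by the backward orbits of its branch points.
We give a short proof of their theorem under the same assumption.
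The core is generated by $C(K)$ and a decreasing sequence of averaging
projections. Every non-zero ideal contains one of these projections, and the
last one that survives in a non-faithful irreducible representation singles
out a branch point. The proof also shows that the condition on the
postcritical set is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact metric space which is covered by its images under proper
contractions $\gamma_1,\dots,\gamma_N$. To such a self-similar map $\gamma$,
Kajiwara and Watatani \cite{KW1} attached a Cuntz--Pimsner algebra
$\O_\gamma$. It is simple under the open set condition, but its gauge
invariant part, the core, need not be. In \cite{KW3} they determined all
ideals of the core under a hypothesis called Assumption B. An ideal is
recovered from its intersection with $C(K)$, and the closed sets that occur
are $K$ and the finite unions of sets $h^{-n}(b)$. Here $h$ is the common
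left inverse of the $\gamma_j$ and $b$ is a branch point.

The proof in \cite{KW3} embeds the finite cores in algebras of matrix valued
functions. It assigns to an ideal a sequence of closed sets by the Rieffel
correspondence, compares consecutive sets, and reassembles the ideal from
them. The model primitive ideals are controlled through the traces of
\cite{KW2}, which are built with a variant of an extension lemma of Exel and
Laca \cite{EL}. The matrix representation is developed further in \cite{KW4}.
We know of no other proof of the classification.

In this paper we prove the theorem without these tools. We realize all tensor
powers of the correspondence on the same vector space $C(K)$. The core is then
generated by multiplication operators and by projections
$1=e_0\ge e_1\ge\cdots$, where $e_n$ averages over the fibers of $h^n$.
A single compression shows that each non-zero ideal contains some $e_m$.
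So a non-faithful irreducible representation has a last index $n$ at which
$e_n$ survives, and it is irreducible already on the $n$-th finite core.
There the functions $a\circ h^n$ are central, and they select a point $b\in K$.
The pair $(b,n)$ determines the representation, and it occurs exactly when
$b$ is a branch point. Since we work with irreducible representations, we
never have to describe the ideals of the sum of a subalgebra and an ideal,
which is the main difficulty in \cite{KW3}.

Several ingredients have earlier sources. Algebras generated by a coefficient
algebra and projections $e_n$ of this kind were studied by Exel \cite{E} and
Exel--Lopes \cite{ELo}, and de Castro \cite{Ca} identified $\O_\gamma$ with an
Exel crossed product for the maps $\alpha$ and $L$ used below. The compression
in Proposition \ref{prop:nonzero} adapts a step in the proof of the simplicity
of $\O_\gamma$ in \cite{KW1}. The test functions in Propositions
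\ref{prop:extend} and \ref{prop:irreducible} are related to those used in
\cite{KW1} to decide which functions act compactly on the correspondence.
We use none of these results in the proof. It rests only on Pimsner's
description of the core as an inductive limit, which is also the starting
point of \cite{KW3}, and on textbook facts about \cst-algebras and Hilbert
modules \cite{Bl}.

The paper is arranged as follows. Section 2 fixes the notation and introduces
the projections $e_n$. In Section 3 we find the irreducible representations
that annihilate one of them. In Section 4 we deduce the classification, list
the primitive ideals, and see what remains true without the condition on the
postcritical set.

\section{Self-similar maps and averaging projections}

Let $(K,d)$ be a non-empty compact metric space, $N\ge2$ and
$\Sigma=\{1,\dots,N\}$. Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be a
self-similar map on $K$. This means that $K=\bigcup_j\gamma_j(K)$ and that
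there are constants $0<\lambda'\le\lambda<1$ with
$\lambda' d(x,y)\le d(\gamma_j(x),\gamma_j(y))\le\lambda d(x,y)$ for all
$x,y,j$. For $w\in\Sigma^n$ write
$\gamma_w=\gamma_{w_1}\circ\cdots\circ\gamma_{w_n}$, which is the identity
if $n=0$. Put
\begin{align*}
O_{y,n}&=\{\,\gamma_w(y)\mid w\in\Sigma^n\,\}\qquad(y\in K,\ n\ge0),\\
B_\gamma&=\{\,b\in K\mid b=\gamma_i(c)=\gamma_j(c)
 \text{ for some } c\in K \text{ and } i\ne j\,\},\\
P_\gamma&=\{\,y\in K\mid O_{y,n}\cap B_\gamma\ne\emptyset
 \text{ for some } n\ge1\,\}.
\end{align*}
The points of $B_\gamma$ are the branch points, and $P_\gamma$ is the
postcritical set. Unless we say otherwise, the hypothesis of \cite{KW3} is in
force.

\medskip
\noindent{\bf Assumption B.}
\begin{enumerate}
\item The maps $\gamma_j$ have a common continuous left inverse $h:K\to K$.
\item There are only finitely many branch points.
\item $B_\gamma\cap P_\gamma=\emptyset$.
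\end{enumerate}
\medskip

By (1), a point $x$ lies in $\gamma_j(K)$ if and only if $x=\gamma_j(h(x))$.
Hence
\[
O_{y,n}=h^{-n}(y),\qquad
B_\gamma=\bigcup_{i\ne j}\gamma_i(K)\cap\gamma_j(K),\qquad
P_\gamma=\bigcup_{n\ge1}h^n(B_\gamma).
\]

\begin{lemma}\label{lem:space}
{\rm (i)} If $U\subset K$ is open and non-empty, then for every large $m$
there is $w\in\Sigma^m$ with $\gamma_w(K)\subset U$. The space $K$ has no
isolated point.

{\rm (ii)} The sets $O_{b,n}$, for $b\in B_\gamma$ and $n\ge0$, are pairwise
disjoint, and $O_{b,n}$ has $N^n$ points.
\end{lemma}

\begin{proof}
(i) The sets $\gamma_w(K)$, $w\in\Sigma^m$, cover $K$ and have diameter at
most $\lambda^m\operatorname{diam}K$. This gives the first claim. By (3), $K$
has more than one point. So does $\gamma_w(K)$, since $\gamma_w$ is injective.

(ii) If $O_{b,n}$ meets $O_{b',m}$ and $n\le m$, then $b'=h^{m-n}(b)$, so
$m=n$ and $b'=b$ by (3). In particular $O_{b,n+1}$ contains no branch point.
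Thus every point of $O_{b,n}$ has $N$ distinct preimages under $h$.
\end{proof}

Let $A=C(K)$. The correspondence $X_\gamma$ of \cite{KW1} consists of the
continuous functions on
$\C_\gamma=\{(\gamma_j(y),y)\mid j\in\Sigma,\ y\in K\}$, with
\[
(a\cdot f\cdot a')(x,y)=a(x)f(x,y)a'(y),\qquad
(f|g)_A(y)=\sum_{j=1}^N(\bar fg)(\gamma_j(y),y).
\]
Its Cuntz--Pimsner algebra is $\O_\gamma$. Embed $\L(X_\gamma^{\otimes n})$ in
$\L(X_\gamma^{\otimes n+1})$ by $T\mapsto T\otimes I$, and put
\[
\K_n=\K(X_\gamma^{\otimes n}),\qquad
\F^{(n)}=\K_0+\K_1+\dots+\K_n,\qquad
\F^{(\infty)}=\overline{\bigcup_n\F^{(n)}},
\]
where $\K_0=A$. Each $\F^{(n)}$ is a \cst-algebra with $\K_n$ as an ideal.
By Pimsner \cite{Pi}, $\F^{(\infty)}$ is canonically isomorphic to the fixed
point algebra of the gauge action on $\O_\gamma$. As in \cite{KW3}, we call it
the {\it core}.

Ideals of \cst-algebras are closed and two-sided. Any ideal $I$ of the core
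satisfies
\begin{equation}\label{eq:limit}
I=\overline{\bigcup_n\,(I\cap\F^{(n)})},
\end{equation}
because the injective $*$-homomorphisms
$\F^{(n)}/(I\cap\F^{(n)})\to\F^{(\infty)}/I$ are isometric.

Define linear operators on $C(K)$ by
\[
\alpha(\xi)=\xi\circ h,\qquad
L(\xi)=\frac1N\sum_{j=1}^N\xi\circ\gamma_j,\qquad
e_n=\alpha^nL^n\quad(n\ge0).
\]
A function is also regarded as a multiplication operator. To avoid confusion,
we write $T(\xi)$ for the value of an operator $T$ at $\xi$, and $T\xi$ for
the product of the two operators. We have
\begin{equation}\label{eq:transfer}
L^n(\xi)=N^{-n}\sum_{w\in\Sigma^n}\xi\circ\gamma_w,\qquad
L^n(\xi\,\alpha^n(a))=L^n(\xi)\,a.
\end{equation}
Let $X_n$ be the space $C(K)$ with the operations
\[
a\cdot\xi\cdot a'=a\,\xi\,\alpha^n(a'),\qquad
(\xi|\eta)_n=L^n(\bar\xi\eta).
\]
By \eqref{eq:transfer} this is a correspondence over $A$, and its norm
satisfies
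\begin{equation}\label{eq:norm}
\|\xi\|_{X_n}\le\|\xi\|_\infty\le N^{n/2}\|\xi\|_{X_n}.
\end{equation}

\begin{lemma}\label{lem:model}
We can identify $X_\gamma^{\otimes n}$ with $X_n$ for all $n\ge0$ in such a
way that $T\in\L(X_n)$ and $T\otimes I\in\L(X_{n+1})$ are the same linear
operator on $C(K)$.
\end{lemma}

\begin{proof}
Clearly $X_0=A$. Since $\C_\gamma$ is the graph of $h$, the map
$f\mapsto\sqrt N f(\,\cdot\,,h(\cdot))$ identifies $X_\gamma$ with $X_1$.
In $X_n\otimes_AX_1$ we have
\[
\xi\otimes\eta=\xi\alpha^n(\eta)\otimes1,\qquad
(\xi\otimes1|\xi'\otimes1)_A=L((\xi|\xi')_n)=(\xi|\xi')_{n+1}.
\]
So the bimodule map $\xi\mapsto\xi\otimes1$ is an isomorphism of $X_{n+1}$
onto $X_n\otimes_AX_1$. Finally $(T\otimes I)(\xi\otimes1)=T(\xi)\otimes1$.
\end{proof}

From now on the $\F^{(n)}$ form an increasing sequence of algebras of
operators on $C(K)$. We calculate in them with the following rules.

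\begin{lemma}\label{lem:rules}
{\rm (i)} The $e_n$ are projections with $1=e_0\ge e_1\ge\cdots$ and
$e_n(1)=1$, and $\K_n$ is the closed linear span of $Ae_nA$.

{\rm (ii)} The algebra $\alpha^n(A)$ lies in the center of $\F^{(n)}$.

{\rm (iii)} For $T\in\F^{(n)}$ we have $e_nTe_n=\alpha^n(t)e_n$, where
$t=(1|T(1))_n$.
\end{lemma}

\begin{proof}
The rank one operator $\theta_{\xi,\eta}:\zeta\mapsto\xi\cdot(\eta|\zeta)_n$
on $X_n$ equals $\xi e_n\bar\eta$. In particular $e_n=\theta_{1,1}$, which is
a projection because $(1|1)_n=1$. From $L\alpha=\mathrm{id}$ we get
$e_ne_{n+1}=e_{n+1}$. This proves (i). Multiplication by $\alpha^n(a)$ is the
right action of $a$ on $X_n$, so it commutes with $\L(X_n)$. This proves (ii).
Statement (iii) is the identity
$\theta_{1,1}T\theta_{1,1}=\theta_{1\cdot t,1}$.
\end{proof}

\begin{exam}[tent map]\label{ex:tent}
Take $K=[0,1]$, $\gamma_1(y)=y/2$ and $\gamma_2(y)=1-y/2$. Then $h$ is the
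tent map, $B_\gamma=\{1/2\}$ and $P_\gamma=\{0,1\}$, so Assumption B holds.
The projection $e_1$ sends $\xi$ to its symmetrization
$x\mapsto(\xi(x)+\xi(1-x))/2$.
\end{exam}

\section{Finite dimensional representations of cores}

For $y\in K$ and $n\ge0$, let $H_{y,n}$ be the space of functions on the
finite set $O_{y,n}$. Write $[\xi]$ for the restriction of $\xi\in C(K)$ to
this set. By \eqref{eq:transfer}, the formula
$\langle[\xi],[\eta]\rangle=(\xi|\eta)_n(y)$ makes $H_{y,n}$ a Hilbert space.
Since $(T(\xi)|T(\xi))_n\le\|T\|^2(\xi|\xi)_n$ for $T\in\F^{(n)}$, we get a
representation
\[
\rho_{y,n}:\F^{(n)}\to B(H_{y,n}),\qquad \rho_{y,n}(T)[\xi]=[T(\xi)].
\]
It is surjective, because the $\theta_{\xi,\eta}$ give all rank one operators.
A function $a\in A$ acts as multiplication by $a|_{O_{y,n}}$.

Let $\R_n=\sum_{m>n}\K_m$ be the algebraic sum. It is a $*$-ideal of the dense
$*$-subalgebra $\bigcup_m\F^{(m)}=\F^{(n)}+\R_n$ of the core.

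\begin{prop}\label{prop:extend}
If $b\in B_\gamma$ and $n\ge0$, then $\rho_{b,n}$ extends to a representation
$\pi_{b,n}$ of $\F^{(\infty)}$ on $H_{b,n}$ which vanishes on $\R_n$.
\end{prop}

\begin{proof}
It suffices to show that $\rho_{b,n}$ vanishes on $\F^{(n)}\cap\R_n$. Indeed,
$T+R\mapsto\rho_{b,n}(T)$ is then a well defined $*$-homomorphism on
$\F^{(n)}+\R_n$. It is contractive on each \cst-algebra $\F^{(m)}$, so it
extends to the core.

Fix $\xi\in C(K)$ and $x=\gamma_w(b)$ with $w\in\Sigma^n$. Write
$b=\gamma_i(c)=\gamma_j(c)$ with $i\ne j$. As $c$ is not isolated, there are
points $c_k\to c$ outside the finite set $h(B_\gamma)$, and for these
$\gamma_i(c_k)\ne\gamma_j(c_k)$. The points $x_k=\gamma_w(\gamma_i(c_k))$ and
$x_k'=\gamma_w(\gamma_j(c_k))$ both tend to $x$, and
\[
h^n(x_k)\ne h^n(x_k'),\qquad h^m(x_k)=h^m(x_k')\quad(m>n).
\]
Choose a continuous $f_k:K\to[0,1]$ which is $1$ at $h^n(x_k)$ and $0$ at
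$h^n(x_k')$. Put $\xi_k=\xi\,\alpha^n(f_k)$, and define linear functionals on
$\bigcup_m\F^{(m)}$ by
\[
\delta_k(T)=T(\xi_k)(x_k)-T(\xi_k)(x_k').
\]

If $T\in\F^{(n)}$, then $T(\xi_k)=T(\xi)\alpha^n(f_k)$ by Lemma
\ref{lem:rules}(ii). Hence
\[
\delta_k(T)=T(\xi)(x_k)\longrightarrow T(\xi)(x).
\]
If $m>n$ and $a,a'\in A$, then the function $e_m(a'\xi_k)$ factors through
$h^m$, so it has the same value at $x_k$ and $x_k'$. Hence
\[
|\delta_k(ae_ma')|\le|a(x_k)-a(x_k')|\,\|a'\|_\infty\|\xi\|_\infty
\longrightarrow0.
\]
By \eqref{eq:norm}, the norms of the $\delta_k$ on $\K_m$ are at most
$2N^{m/2}\|\xi\|_\infty$. Therefore $\delta_k\to0$ pointwise on $\K_m$, and so
on $\R_n$. For $T\in\F^{(n)}\cap\R_n$ the two limits give $T(\xi)(x)=0$.
Since $\xi$ and $x\in O_{b,n}$ were arbitrary, $\rho_{b,n}(T)=0$.
\end{proof}

For $b\in B_\gamma$ and $n\ge0$ we put
\[
\J^{(b,n)}=\ker\pi_{b,n}.
\]
This is a maximal ideal with quotient $B(H_{b,n})$, and
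\begin{equation}\label{eq:trace}
\J^{(b,n)}\cap A=\{\,a\in A\mid a=0\text{ on }O_{b,n}\,\}.
\end{equation}
By \eqref{eq:limit}, $\J^{(b,n)}$ is the closure of $\ker\rho_{b,n}+\R_n$.
It is therefore the ideal denoted by the same symbol in \cite{KW3}, where the
matrix of $\rho_{b,n}(T)$ in the coordinates
$(\xi(\gamma_w(b)))_{w\in\Sigma^n}$ is written $\Pi^{(n)}(T)(b)$.

\begin{prop}\label{prop:irreducible}
Let $\pi$ be an irreducible representation of $\F^{(\infty)}$ which
annihilates some $e_m$. Then $\pi$ is unitarily equivalent to $\pi_{b,n}$ for
some $b\in B_\gamma$ and $n<m$.
\end{prop}

\begin{proof}
Let $n$ be the largest index with $\pi(e_n)\ne0$. By Lemma \ref{lem:rules}(i)
it exists, $n<m$, and $\pi$ vanishes on $\R_n$. So the restriction of $\pi$ to
$\F^{(n)}$ is irreducible. By Lemma \ref{lem:rules}(ii) and Schur's lemma,
$\pi\circ\alpha^n$ is a character of $A$. Thus there is $b\in K$ with
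\[
\pi(\alpha^n(a))=a(b)1\qquad(a\in A).
\]
Take a unit vector $v$ in the range of $\pi(e_n)$. For $T\in\F^{(n)}$, Lemma
\ref{lem:rules}(iii) gives
\[
\langle v,\pi(T)v\rangle=\langle v,\pi(e_nTe_n)v\rangle=(1|T(1))_n(b)
=\langle[1],\rho_{b,n}(T)[1]\rangle.
\]
Irreducible representations with a common vector state are equivalent, so
$\pi|_{\F^{(n)}}$ is equivalent to $\rho_{b,n}$. As $\pi$ vanishes on $\R_n$,
it only remains to show that $b\in B_\gamma$.

Suppose not. Then $b$ lies in $\gamma_i(K)$ for exactly one $i$. Choose
$u\in A$ with $u(b)=1$ and $u=0$ on $\gamma_j(K)$ for all $j\ne i$. Then
\[
Nu\cdot\alpha(L(u\zeta))=u^2\zeta\qquad(\zeta\in C(K)).
\]
Indeed, the value of the left side at $x$ is $u(x)\,(u\zeta)(\gamma_i(h(x)))$,
and $\gamma_i(h(x))=x$ whenever $u(x)\ne0$. Put $g=\alpha^n(u)$ and take
$\zeta=L^n(\xi)$, so that $u\zeta=L^n(g\xi)$. Applying $\alpha^n$ to both
sides, we obtain the operator identity
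\[
N\,g\,e_{n+1}\,g=g^2e_n.
\]
Since $\pi(g)=1$, it follows that $\pi(e_n)=N\pi(e_{n+1})=0$, a contradiction.
\end{proof}

\section{Classification of ideals}

The next proposition shows that Proposition \ref{prop:irreducible} applies to
every irreducible representation which is not faithful.

\begin{prop}\label{prop:nonzero}
Every non-zero ideal $I$ of $\F^{(\infty)}$ contains some $e_m$.
\end{prop}

\begin{proof}
By \eqref{eq:limit} there is a non-zero $S\in I\cap\F^{(n)}$ for some $n$.
Choose $\xi\in C(K)$ with $\eta=S(\xi)\ne0$, and put $T=(S\xi)^*(S\xi)\in I$.
By Lemma \ref{lem:space}(i) there are $m\ge n$ and $w\in\Sigma^m$ such that
$\eta$ has no zero on $\gamma_w(K)$. Then the function
\[
t=(1|T(1))_m=(\eta|\eta)_m\ge N^{-m}|\eta\circ\gamma_w|^2
\]
is invertible in $A$. By Lemma \ref{lem:rules}(iii),
$e_m=\alpha^m(t^{-1})e_mTe_m\in I$.
\end{proof}

For an ideal $I$ of the core, let $F_0^I\subset K$ be the set of common zeros
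of $I\cap C(K)$. For a finite subset $\Lambda$ of
$B_\gamma\times\{0,1,2,\dots\}$, put
\[
O_\Lambda=\bigcup_{(b,n)\in\Lambda}O_{b,n},\qquad
J_\Lambda=\bigcap_{(b,n)\in\Lambda}\J^{(b,n)},
\]
with $O_\emptyset=\emptyset$ and $J_\emptyset=\F^{(\infty)}$. We can now prove
the main theorem of \cite{KW3}, where $\Lambda$ is written as
$\{(b,r(b,j))\mid b\in B',\ 1\le j\le p_b\}$.

\begin{thm}[Kajiwara--Watatani]\label{thm:main}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$, $N\ge2$, be a self-similar map on $K$
which satisfies Assumption B. Then $I\mapsto F_0^I$ is a bijection from the
set of ideals of the core $\F^{(\infty)}$ onto
\[
\mathcal S=\{K\}\cup\{\,O_\Lambda\mid
\Lambda\subset B_\gamma\times\{0,1,2,\dots\}\text{ is finite}\,\}.
\]
The sets $K$, $\emptyset$ and $O_\Lambda$ come from the ideals $0$,
$\F^{(\infty)}$ and $J_\Lambda$ respectively. In particular, two ideals with
the same intersection with $C(K)$ are equal.
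\end{thm}

\begin{proof}
Let $I\ne0$. By Proposition \ref{prop:nonzero}, $I$ contains some $e_m$. By
Proposition \ref{prop:irreducible}, each primitive ideal containing $I$ is one
of the finitely many $\J^{(b,n)}$ with $b\in B_\gamma$ and $n<m$. An ideal of
a \cst-algebra is the intersection of the primitive ideals containing it, so
$I=J_\Lambda$ for some finite $\Lambda$.

Thus the ideals are $0$ and the $J_\Lambda$. The closed set of $0$ is $K$,
which is infinite. By \eqref{eq:trace}, the closed set of $J_\Lambda$ is the
finite set $O_\Lambda$. By Lemma \ref{lem:space}(ii), $O_\Lambda$ determines
$\Lambda$.
\end{proof}

\begin{cor}\label{cor:prim}
The primitive ideals of $\F^{(\infty)}$ are $0$ and the $\J^{(b,n)}$ with
$b\in B_\gamma$ and $n\ge0$. For finite $\Lambda$,
\[
\F^{(\infty)}/J_\Lambda\simeq\bigoplus_{(b,n)\in\Lambda}M_{N^n}(\comp).
\]
The core is simple exactly when $B_\gamma=\emptyset$.
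\end{cor}

\begin{proof}
The states with value $1$ at $e_n$ form a non-empty compact face of the state
space, and these faces decrease with $n$. Their intersection therefore
contains a pure state. Its GNS representation annihilates no $e_n$, so it is
faithful by Proposition \ref{prop:nonzero}. Hence $0$ is primitive. The
non-zero primitive ideals are given by Propositions \ref{prop:irreducible} and
\ref{prop:nonzero}. The $\J^{(b,n)}$ are distinct maximal ideals and
$\dim H_{b,n}=N^n$, so the Chinese remainder theorem gives the quotient. The
last claim is immediate from Theorem \ref{thm:main}.
\end{proof}

The proof also isolates the role of condition (3) in Assumption B.

\begin{cor}\label{cor:sharp}
Assume only conditions {\rm (1)} and {\rm (2)} of Assumption B, and that $K$
has more than one point. Then $\Lambda\mapsto J_\Lambda$ is still a bijection
from the finite subsets of $B_\gamma\times\{0,1,2,\dots\}$ onto the non-zero
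ideals of the core. The map $I\mapsto I\cap C(K)$ is injective if and only if
{\rm (3)} holds.
\end{cor}

\begin{proof}
In Propositions \ref{prop:extend}, \ref{prop:irreducible} and
\ref{prop:nonzero}, condition (3) entered only through the fact that $K$ has
more than one point. So every non-zero ideal is some $J_\Lambda$ as before,
and $J_\Lambda\ne0$ because it contains $e_m$ for large $m$. The ideal
$\J^{(b,n)}$ determines $n$, as the largest index with $e_n\notin\J^{(b,n)}$.
It then determines $b$, since it contains $\alpha^n(a)$ exactly when $a(b)=0$.
Thus the $\J^{(b,n)}$ are distinct maximal ideals. A maximal ideal is prime,
so $J_\Lambda$ determines $\Lambda$.

If (3) holds, Theorem \ref{thm:main} applies. If it fails, then $b'=h^k(b)$
for some $b,b'\in B_\gamma$ and $k\ge1$, so $O_{b,0}\subset O_{b',k}$. By
\eqref{eq:trace}, the distinct ideals $\J^{(b',k)}$ and
$\J^{(b',k)}\cap\J^{(b,0)}$ have the same intersection with $C(K)$.
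\end{proof}

\begin{exam}[tent map]
In Example \ref{ex:tent}, the set $O_{1/2,n}$ consists of the odd multiples of
$2^{-n-1}$ in $[0,1]$. The non-zero ideals of the core correspond to the
finite sets $D$ of non-negative integers, and the quotient for $D$ is
$\bigoplus_{n\in D}M_{2^n}(\comp)$.
\end{exam}

\begin{exam}[a fixed branch point]
Let $V_1,V_2,V_3$ be isometries on a Hilbert space with mutually orthogonal
ranges, and let $v$ be a unit vector orthogonal to these ranges. Let $K$ be
the attractor of
\[
\gamma_1(y)=\tfrac12V_1y,\qquad\gamma_2(y)=\tfrac12V_2y,\qquad
\gamma_3(y)=v+\tfrac12V_3y.
\]
Then $K$ contains $0$ and $v$, the map $h=2(V_1+V_2+V_3)^*$ is a common left
inverse, and $B_\gamma=P_\gamma=\{0\}$. So (1) and (2) hold while (3) fails.
Corollary \ref{cor:sharp} lists the ideals of this core and shows that $C(K)$
does not separate them.
\end{exam}

\end{document}
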